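# Turing Patterns in $N$-Component Reaction-Diffusion Systems: Parameter Collapse and the Number of Species Needed for Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the number $N$ of diffusing species limits pattern selection at the onset of a planar Turing instability. For $N=2$, Judd and Silber showed that the kinetics enter the cubic amplitude equations through four parameters. At the hexagonal degeneracy only two remain, and squares, rhombs and superlattice patterns are unstable. We show that the sharp counts for general $N$ are $N+2$ and $N$. At the degeneracy the cross-coupling coefficient is a rational function of $\sin^2\theta$ of degree at most $N-2$, restricted only by the location of its poles. From this we find, for each of the standard planforms, the least $N$ for which it can bifurcate stably in every periodic box that fits it. Stripes and hexagons need two species, and squares need three. Rhombs, square superlattices and hexagonal superlattices need three if their smallest angle exceeds $60^\circ$, $30^\circ$ and $20^\circ$, respectively. Below these angles they need exactly four, five and four. We also show that three species suffice to make a regular star with any number of modes the global minimizer of the Landau potential.

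## 1 Introduction

A uniform mixture of reacting chemicals can be destabilized by diffusion [1]. Linear theory fixes the wavelength of the resulting pattern, while its geometry is decided by nonlinear interactions between waves of different orientation. Most models have two components and produce stripes or hexagons. Since real reaction networks involve many species, it is natural to ask which further patterns each additional species makes possible.

Equivariant bifurcation theory supplies the candidates. On square and hexagonal lattices these include stripes, squares, hexagons, rhombs and four families of superlattice patterns [2, 3, 4]. Judd and Silber [5] computed the relevant cubic coefficients for the general two-component system and found that only four combinations of the nonlinear reaction terms appear. When the quadratic coefficient $\gamma$ of the hexagonal problem vanishes, two combinations remain and the cross-coupling loses its dependence on angle. Squares, rhombs and superlattices are then unstable. They left open the reason for this behavior, and the extent to which it survives with three or more components.

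Coefficient formulas and software for any number of components have since become available [6, 7], and the rank of the map from kinetics to hexagon coefficients has been examined for a two-component model [8]. In fixed domains, the competition between stripes and squares was analyzed by Ermentrout [9], and super squares were found in a model with nonlinear cross-diffusion [10]. Simulations of coupled layers, which have four components, have produced squares [11] and quasipatterns [12]. These last studies shape the cross-coupling by means of weakly damped modes, an idea developed for Faraday waves [13, 14]. It is also known that a cross-coupling which falls off quickly away from zero angle favors patterns with many modes [15, 16]. We use both mechanisms below. To our knowledge, earlier work does not determine which coefficients can occur with a given number of species, or how many species a given pattern requires.

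This paper goes beyond these studies in two main ways. First, we solve the parameter collapse problem for every $N$. The angle dependence is governed by one rational function with $N$ poles. The Turing instability uses two of them, and both cancel when $\gamma=0$. This explains the observation of [5]. We also prove a converse, which constructs a system from its coupling function.

Second, we find the exact number of species needed for each planform. The answer is given in Table 1. The lower bounds hold for all smooth kinetics. The upper bounds give exact steady solutions of the reaction-diffusion equations, with the high-order phase eigenvalues controlled as well.

**Table 1.** Least number $N$ of diffusing species for which a planform can bifurcate stably, in the sense of Section 2.2. Here $\theta_0$ is the smallest angle between its wave vectors.

| Planform | Least $N$ |
|---|---|
| Stripes, hexagons | 2 |
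| Squares | 3 |
| Rhombs | 3 if $\theta_0>60^\circ$; 4 if $\theta_0<60^\circ$ |
| Super squares, anti-squares | 3 if $\theta_0>30^\circ$; 5 if $\theta_0<30^\circ$ |
| Super hexagons, super triangles | 3 if $\theta_0>20^\circ$; 4 if $\theta_0<20^\circ$ |

Section 2 formulates the problem, and Section 3 derives the amplitude equations and stability conditions. Section 4 treats parameter collapse, and Section 5 proves Table 1. Section 6 applies the results to an explicit three-component model, including its quasipatterns. The phase eigenvalues are treated in the Appendix.

## 2 Formulation of the Problem

### 2.1 Linear Theory

Consider
$$u_t=D\nabla^2u+f(u,\mu),\qquad u(\mathbf r,t)\in\mathbb R^N,\quad \mathbf r\in\mathbb R^2, \tag{1}$$
where $D$ is a positive diagonal matrix, $f$ is smooth and $f(0,\mu)=0$. Write
$$f(u,0)=Au+F_2(u,u)+F_3(u,u,u)+\cdots$$
with $F_2$ and $F_3$ symmetric and multilinear.

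Let $s$ denote the squared wavenumber, scaled so that its critical value is $1$. We assume a nondegenerate Turing bifurcation at $\mu=0$. That is, for $s\ge0$ all eigenvalues of $A-sD$ have negative real part, except for a simple zero eigenvalue at $s=1$. This eigenvalue continues as
$$\sigma(s,\mu)=\mu-\sigma_2(s-1)^2+\cdots,\qquad \sigma_2>0 .$$
Consequently $N\ge2$ and
$$\det(sD-A)=(\det D)\,(s-1)^2p(s), \tag{2}$$
where $p$ is monic of degree $N-2$ and positive on $[0,\infty)$. We denote the right and left null vectors of $A-D$ by $\mathbf e$ and $\ell$, with $\ell\mathbf e=1$.

### 2.2 Periodic Planforms and Their Stability

A *box* is a periodic domain, which we identify with its lattice of wave vectors. A *branch* is a family of steady states in a fixed square or hexagonal box, of the form
$$u=x\sum_{j=1}^M\left(e^{i(\mathbf k_j\cdot\mathbf r+\phi_j^*)}+{\rm c.c.}\right)\mathbf e+o(x),\qquad |\mathbf k_j|=1,$$
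with $\mu\to0$ as $x\downarrow0$. Let $\theta_j$ be the direction of $\mathbf k_j$, taken modulo $\pi$.

An *$n$-star* is a set of $n$ equally spaced directions. A *double $n$-star* is the union of an $n$-star and its rotation by an angle $\theta_0\in(0,\pi/2n]$. Identifying $\mathbb R^2$ with $\mathbb C$, the planforms of [5] are as follows.

* **Stripes, squares and hexagons** are the 1-, 2- and 3-stars with $\phi^*=0$. For hexagons we take $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$.
* **Rhombs** are double 1-stars with $\phi^*=0$ and $\theta_0\ne\pi/3$.
* **Super squares and anti-squares** are double 2-stars with wave vectors $(\kappa,i\kappa,i\bar\kappa,-\bar\kappa)/|\kappa|$, where $\kappa\in\mathbb Z[i]$. Their phases are $\phi^*=0$ and $\phi^*=(0,0,\pi,\pi)$, respectively.
* **Super hexagons and super triangles** are double 3-stars with wave vectors $(\kappa,\omega\kappa,\omega^2\kappa,-\bar\kappa,-\omega\bar\kappa,-\omega^2\bar\kappa)/|\kappa|$, where $\omega=e^{2\pi i/3}$ and $\kappa\in\mathbb Z[\omega]$. Their phases are all $0$ and all $2\pi/3$, respectively.

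Here $\kappa$ is a non-unit coprime to $\bar\kappa$. Angles between lattice vectors of equal length have rational cosines, so $\theta_0\neq\pi/3n$ for every double $n$-star on this list.

As in [3, 5], we assume that the lattice generated by the $\mathbf k_j$, called the *smallest box*, has no unit vectors other than $\pm\mathbf k_j$. For superlattices this holds whenever $|\kappa|^2$ is prime. The assumption is used only in the Appendix, and the lower bounds do not depend on it.

A steady state is *stable* in a box if the spectrum of its linearization lies in the open left half-plane, apart from the zero eigenvalues forced by translations. This implies orbital asymptotic stability [17]. A planform **bifurcates stably** if it has a branch with the following two properties.

1. It is nondegenerate: $\mu/x^2$ does not tend to zero.
2. In every box that fits it, it is stable for all sufficiently small $x$.

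Thus the pattern must resist waves of all orientations, and cannot owe its stability to the choice of box. The admissible range of $x$ may depend on the box.

## 3 Reduction to Amplitude Equations

### 3.1 Coefficients

In any box, the small steady states of (1) and their stability are determined by an equivariant vector field, of any finite smoothness, on a center manifold [17, 18]. To compute it, write
$$u=w\mathbf e+W_2+\cdots,\qquad w=\sum_j z_je^{i\mathbf k_j\cdot\mathbf r}+{\rm c.c.},$$
where the sum runs over the critical modes of the box. Define
$$Q=F_2(\mathbf e,\mathbf e),\quad \eta=2\ell F_2(\mathbf e,\cdot),\quad \beta=\ell F_3(\mathbf e,\mathbf e,\mathbf e),\quad \gamma=2\ell Q=\eta\mathbf e. \tag{3}$$

The quadratic forcing is $Qw^2$. A Fourier component of $w^2$ with squared wavenumber $s\ne1$ enters $W_2$ multiplied by $(sD-A)^{-1}Q$. For $s=1$ the multiplier is $SQ$, where $S$ inverts $D-A$ on $\ker\ell$ and $S\mathbf e=0$. Put
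$$R(s)=\eta(sD-A)^{-1}Q,\qquad R_*=\eta SQ .$$

The cubic terms of the reduced equations are the critical Fourier coefficients of $w\,\eta W_2+\beta w^3$. Four planar unit vectors sum to zero only if they cancel in pairs. Therefore
$$\dot z_j=\mu z_j+\gamma\bar z_{j'}\bar z_{j''}-z_j\sum_lG_{jl}|z_l|^2+O(|z|^4+|\mu||z|^2+\mu^2|z|). \tag{4}$$
The quadratic term is present when the box contains a triad $\mathbf k_j+\mathbf k_{j'}+\mathbf k_{j''}=0$, which never happens in a square box.

In the notation of [5], $G_{jj}=-a_1$. For $j\ne l$ we have $G_{jl}=-b_2$ if $\theta_j-\theta_l\equiv\pm\pi/3$, and $G_{jl}=-h(\theta_j-\theta_l)$ otherwise. Counting the three orderings of $(\mathbf k_j,\mathbf k_j,-\mathbf k_j)$ and the six of $(\mathbf k_j,\mathbf k_l,-\mathbf k_l)$ gives
$$\begin{aligned}
a_1&=3\beta+2R(0)+R(4)=\tfrac12h(0),\\
h(\theta)&=6\beta+2R(0)+2R(2+2\cos\theta)+2R(2-2\cos\theta),\\
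b_2&=6\beta+2R(0)+2R(3)+2R_* .
\end{aligned} \tag{5}$$
We work with the *coupling function* $g=-h$, which is even and $\pi$-periodic.

Near $s=1$, let $\mathbf e(s)$ and $\ell(s)$ be the normalized analytic eigenvectors belonging to $\sigma(s,0)$. Then
$$R(s)=-\frac{\big(\eta\mathbf e(s)\big)\big(\ell(s)Q\big)}{\sigma(s,0)}+\text{analytic}. \tag{6}$$
By (3), the two factors in the numerator equal $\gamma$ and $\gamma/2$ at $s=1$. If $\gamma\ne0$, it follows that $R\sim\gamma^2/(2\sigma_2(s-1)^2)$, so $g\to-\infty$ as $\theta\to\pm\pi/3$. If $\gamma=0$, *both* factors vanish and $R$ is analytic at $s=1$. In that case we set
$$\alpha=b_2-h(\pi/3)=2\big(R_*-R(1)\big).$$

### 3.2 Stability Conditions

From now on $G$ denotes the $M\times M$ matrix belonging to the modes of a planform. By symmetry its rows have a common sum $T$. Let
$$U(\theta)=\sum_{j=1}^Mg(\theta-\theta_j).$$
The inequalities below are the familiar internal and external stability conditions for amplitude equations [15].

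**Lemma 1.** *If a planform bifurcates stably, then $\gamma=0$, $T>0$, $G$ is positive semidefinite, and $U(\theta)\ge T$ for all $\theta$.*

*Proof.* Suppose first that $\gamma=0$ or that the box is square. Then (4) gives $\mu=Tx^2+o(x^2)$, so $T\ne0$. The Jacobian of (4), divided by $x^2$, converges as $x\to0$. The limit acts as $-2G$ on the moduli of the planform's modes and as zero on their phases. On a further critical mode with direction $\theta\not\equiv\theta_j\pm\pi/3$, it acts as $T-U(\theta)$.

Integer multiples of the box supply a dense set of such directions. Indeed, they contain the vectors $\mathbf k_1\zeta/\bar\zeta$ for all nonzero $\zeta$ in $\mathbb Z[i]$ or $\mathbb Z[\omega]$, respectively. If $\gamma=0$, the conclusions follow by continuity, since $T$ is an eigenvalue of $G$. If $\gamma\neq0$, then $g$ is bounded above and $U\to-\infty$ as $\theta\to\theta_1+\pi/3$, so the branch is unstable in some box.

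It remains to exclude $\gamma\ne0$ in a hexagonal box, which we do by the argument of Ihrig and Golubitsky [19]. Write $z=x\hat z+o(x)$. By (4), $\mu=O(x)$, so along a subsequence $\mu/x\to\mu_1$. The Jacobian divided by $x$ tends to $\mu_1I+B$, where $B$ is multiplication by $\gamma\hat w$ followed by projection onto the critical modes. This operator is symmetric, nonzero and traceless. Hence $\mu_1I+B$ has a positive eigenvalue if $\mu_1\ge0$. The steady equation gives $B\hat z=-2\mu_1\hat z$, so if $\mu_1<0$ it has the positive eigenvalue $-\mu_1$. ∎

So the hexagonal degeneracy is forced even for patterns on square lattices. The following converse is proved in the Appendix.

**Lemma 2.** *Suppose that $\gamma=0$ and*
$$G\ \text{is positive definite},\qquad U(\theta)>T\ \text{ for all }\theta. \tag{7}$$
*Suppose also that $\alpha=0$, or that the planform is a 3-star or double 3-star. Then the planform bifurcates stably after suitable polynomial terms of degree at least four are added to $f$. No such terms are needed for stripes, squares or rhombs.*

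## 4 Parameter Collapse

Throughout, we write $y=\sin^2\theta$.

**Theorem 1.**

(a) *For fixed $D$ and $A$, the coefficients $\gamma,a_1,b_2$ and the whole function $h$ depend on $F_2$ and $F_3$ through $N+2$ parameters. When $\gamma=0$ they depend on $N$ parameters. For every $N\ge2$ there are $D$ and $A$ for which neither number can be lowered.*

(b) *If $\gamma=0$, then*
$$g=\frac{m(y)}{q(y)},\qquad q(y)=\prod_{j=1}^{N-2}\Big(y-s_j+\frac{s_j^2}{4}\Big), \tag{8}$$
*where the $s_j$ are the zeros of $p$ and $m$ is a real polynomial of degree at most $N-2$. Moreover $q>0$ on $[0,1]$.*

(c) *Conversely, let $q$ be any real monic polynomial of degree $N-2$ without zeros in $[0,\infty)$. Let $m$ be any real polynomial of degree at most $N-2$, and let $\alpha\in\mathbb R$. Then some $N$-component system with cubic kinetics has $\gamma=0$, $g=m/q$ and this value of $\alpha$.*

### 4.1 The Collapse and the Hexagonal Degeneracy

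By Cramer's rule and (2),
$$R(s)=\frac{P(s)}{(s-1)^2p(s)},\qquad \deg P\le N-1 .$$
By (6), $\gamma$ determines $P(1)$. The coefficients (5) are therefore determined by $\gamma$, $\beta$, $R_*$ and $N-1$ further coefficients of $P$, which makes $N+2$ parameters.

When $\gamma=0$ the double pole cancels, leaving
$$R(s)=P_0(s)/p(s),\qquad \deg P_0<N-2 .$$
The remaining parameters are $\beta$, $\alpha$ and the $N-2$ coefficients of $P_0$. For $N=2$ the function $R$ has no poles and vanishes at infinity, so it is identically zero. This is why the angle dependence disappears in [5].

The numbers $s_\pm=2\pm2\cos\theta$ have sum $4$ and product $4y$. Hence $p(s_+)p(s_-)=4^{N-2}q(y)$, which is positive for $0\le y\le1$. The numerator of $R(s_+)+R(s_-)$ is an even polynomial in $\cos\theta$ of degree less than $2(N-2)$. This proves (b) and the upper bounds in (a).

### 4.2 Systems with Prescribed Coefficients

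The only constraint on the data (3) is $\eta\mathbf e=2\ell Q$. Indeed, with $w=\ell u$, the kinetics
$$f=(A+\mu I)u+Qw^2+\mathbf e\left[w(\eta u-\gamma w)+\beta w^3\right] \tag{9}$$
reproduce any $Q,\eta,\beta$ that satisfy it. We take the linear part to be the direct sum of a Turing block and a damped block.

**The Turing block** is
$$D=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad A=\begin{pmatrix}5&-4\\8&-6\end{pmatrix}.$$
Here $A-sD$ has trace $-1-3s$ and determinant $2(s-1)^2$. The null vectors are $\mathbf e=(1,1)^T$ and $\ell=(2,-1)$. The other eigenvalue of $A-D$ is $-4$, with eigenvectors $\mathbf e'=(1,2)^T$ and $\ell'=(-1,1)$. In the basis $\mathbf e,\mathbf e'$,
$$sD-A=\begin{pmatrix}0&-2(s-1)\\ s-1&3s+1\end{pmatrix}.$$
On this block we take $Q=\frac\gamma2\mathbf e+\xi\mathbf e'$ and $\eta=\gamma\ell+\xi'\ell'$.

**The damped block** is a cascade of the kind used in linear systems theory. Let $p$ be real, monic and positive on $[0,\infty)$, and split it into real monic factors $p_1,p_2,\dots$ of degree one or two. To a factor $s+a$ assign $D_j=1$ and $A_j=-a$. To a factor $s^2-as+b$ assign
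$$D_j=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad A_j=\begin{pmatrix}2a+1&-1\\2b+(2a+1)(2a+2)&-2a-2\end{pmatrix}.$$
Then $A_j-sD_j$ has trace $-1-3s$ and determinant $2p_j(s)$, so it is stable for $s\ge0$. The last column of $(sD_j-A_j)^{-1}$ is $(-1,\,s-2a-1)^T/2p_j(s)$.

Couple these pieces by adding the first variable of each to the last equation of the next. The coupling is triangular and does not change the spectrum. Let $Q$ be the unit vector that forces the last equation of the first piece. The components of $(sD-A)^{-1}Q$ in the $j$th piece then span the functions $P_j/(p_1\cdots p_j)$ with $\deg P_j<\deg p_j$. Together they span all $P_0/p$ with $\deg P_0<N-2$, and $\eta$ can be chosen to give any of these.

For the complete system we obtain
$$R=\frac{\gamma^2}{(s-1)^2}+\frac{\gamma(3\gamma+4\xi-\xi')}{4(s-1)}+\frac{P_0(s)}{p(s)},\qquad R_*=\frac{\xi\xi'}4+\frac{P_0(1)}{p(1)}. \tag{10}$$
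In particular $\alpha=\xi\xi'/2$ is arbitrary when $\gamma=0$.

Now suppose that all zeros of $p$ satisfy ${\rm Re}\,s<2$, and regard $h$ as a rational function of $s=2+2\cos\theta$. By (5), the sum of its principal parts in ${\rm Re}\,s<2$ is $2R(s)$. So $h$ determines $R$ and $\beta$, and then $b_2$ determines $R_*$. It follows from (10) that the map from $(\gamma,\xi,\xi',\beta,P_0)$ to the coefficients has rank $N+2$ wherever $\gamma(4\xi+\xi')\ne0$. At $\gamma=0$, the $N$ parameters $(\alpha,\beta,P_0)$ are free and are determined by the coefficients. This completes (a).

For (c), let $y_j$ be the zeros of $q$ and put $s_j=2-2\sqrt{1-y_j}$, using the principal root. These numbers are closed under conjugation, avoid $[0,\infty)$ and have real part less than $2$. They also satisfy $s_j-s_j^2/4=y_j$. Take them as the zeros of $p$. The linear map $(\beta,P_0)\mapsto m$ is then injective between spaces of dimension $N-1$, and hence onto. ∎

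### 4.3 Immobile Species

Suppose that (1) is supplemented by any number of non-diffusing species whose own Jacobian block is stable, as when an activator binds reversibly to an immobilizer. The linearization remains sectorial on $H^2$ and has a spectral gap in each box, so Section 3 still applies.

Eliminating the immobile unknowns from $(sD-A)v=Q$ shows that $R$ is a constant plus $P/((s-1)^2p)$. The degrees of $P$ and $p$ are as before, with $N$ the number of *diffusing* species. By (5), subtracting the constant from $R$ and $R_*$ and adding it to $\beta$ changes nothing. Theorem 1 and the lower bounds below therefore hold with this $N$. In particular, an immobilizer does not relieve the two-component collapse, which answers a question raised in [5].

## 5 The Number of Species Needed

**Theorem 2.** *For each planform of Section 2.2, the least $N$ for which it bifurcates stably in some system (1) is the number in Table 1.*

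We write
$$\Sigma_ng(\theta)=\sum_{j=0}^{n-1}g(\theta+j\pi/n).$$
This function is even and has period $\pi/n$. For a double $n$-star,
$$U(\theta)=\Sigma_ng(\theta)+\Sigma_ng(\theta-\theta_0).$$

For a double 2-star, put $g_0=g(0)/2$, $g_1=g(\theta_0)$, $g_2=g(\pi/2-\theta_0)$ and $g_3=g(\pi/2)$. The eigenvalues of $G$ are then
$$T=g_0+g_1+g_2+g_3,\qquad T-2(g_i+g_j)\quad(1\le i<j\le3). \tag{11}$$

### 5.1 Lower Bounds

Assume the conclusions of Lemma 1. Since $G$ is nonzero and positive semidefinite,
$$g(0)>0,\qquad |G_{jl}|\le g(0)/2. \tag{12}$$

**Two species.** By (8), $g$ is constant. Then (12) forces any two directions of the planform to differ by $\pm\pi/3$. Only stripes and hexagons remain.

**Three species.** By (8), $g=c+c'/(y+\epsilon)$ with $\epsilon>0$. The case $c'=0$ has just been treated. Otherwise write $\epsilon=\sinh^2t$ with $t>0$. The Poisson kernel expansion
$$\frac1{y+\epsilon}=\frac2{\sinh2t}\sum_{l\in\mathbb Z}e^{-2|l|t}e^{2il\theta}$$
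gives
$$\Sigma_ng=nc+\frac{n\sinh2nt}{\sinh2t}\,\frac{c'}{\sinh^2nt+\sin^2n\theta}.$$
Thus $\Sigma_ng$ is strictly monotone on $[0,\pi/2n]$.

Consider a double $n$-star with $\theta_0<\pi/3n$. No direction of one star differs by $\pm\pi/3$ from a direction of the other. So the vector equal to $1$ on one star and $-1$ on the other is an eigenvector of $G$, with eigenvalue $T-2\Sigma_ng(\theta_0)\ge0$. Combine this with $U\ge T$ at the bisecting directions $\theta_0/2$ and $\theta_0/2+\pi/2n$. The result is
$$\Sigma_ng(\theta_0)\le\Sigma_ng\Big(\frac{\theta_0}2\Big),\qquad \Sigma_ng(\theta_0)\le\Sigma_ng\Big(\frac\pi{2n}-\frac{\theta_0}2\Big).$$
Since $\theta_0/2<\theta_0<\pi/2n-\theta_0/2$, this contradicts strict monotonicity. These planforms therefore need at least four species.

**Four species.** We exclude double 2-stars with $\theta_0<\pi/6$. By (8), $g=m/q$, where $q$ is a monic quadratic positive on $[0,1]$ and $\deg m\le2$. We claim that there is no non-increasing affine function $E(y)$ for which $g-E$ has the signs
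$$>0,\qquad\le0,\qquad\ge0,\qquad\le0 \tag{13}$$
at four increasing values of $y$ in $[0,1]$. If there were, the third divided difference of $m-Eq$ at these points would be negative. But that divided difference is the coefficient of $y^3$ in $m-Eq$, which is nonnegative.

We now construct such an $E$. The coupling function takes the values $2g_0,\ g_1,\ g_-,\ g_+,\ g_2,\ g_3$ at the points
$$0<y_0<y_-<y_+<1-y_0<1,$$
where
$$y_0=\sin^2\theta_0<\tfrac14,\qquad y_\pm=\tfrac12(1\pm\sin\theta_0),\qquad g_\pm=g(\pi/4\pm\theta_0/2).$$
Put $H=(g_++g_-)/2$, so that $U(\pi/4+\theta_0/2)=4H\ge T$. By (11),
$$H>0,\qquad g_1+g_2\le2H,\qquad g_2+g_3\le2H .$$

If $g_1\le H$, take the constant $E=\min(H,g_0)$. Using (12), we have
$$2g_0>E,\qquad g_1\le E,\qquad \max(g_-,g_+)\ge E,\qquad \min(g_2,g_3)\le E,$$
which is (13).

If $g_1>H$, let $E$ be the decreasing affine function with $E(y_0)=g_1$ and $E(1/2)=H$. Since $y_0<1/4$, we have $E(0)<2g_1-H<2g_0$. Since $E(y_-)+E(y_+)=g_-+g_+$, we have $g\ge E$ at one of $y_\pm$. Finally $E(1-y_0)=2H-g_1\ge g_2$. This is again (13).

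Both cases are impossible, so these planforms need at least five species.

### 5.2 Upper Bounds

By Theorem 1(c) and Lemma 2, it suffices to find a coupling function of the right degree that satisfies (7).

For stripes and hexagons take $N=2$ and $g\equiv2$, with $\alpha=0$ for stripes and $\alpha=2$ for hexagons. Then $G=I$, $T=1$ and $U\ge2$.

For the other planforms we start from a singular kernel $K$. It will be a nonconstant polynomial in $1/y$ with positive leading coefficient, plus possibly a bounded rational function of $y$. Given a number $d$, let $G'$ have diagonal entries $d$ and off-diagonal entries $K(\theta_j-\theta_l)$. Let $T'$ be its row sum, and let $U'(\theta)=\sum_jK(\theta-\theta_j)$. With $\mathbf 1=(1,\dots,1)^T$, we claim that it is enough to arrange
$$G'\ \text{positive definite on }\mathbf 1^\perp,\qquad \inf U'>T'. \tag{14}$$

To see this, form $K_\epsilon$ by replacing $1/y$ with $1/(y+\epsilon)$ in the polynomial part, and set
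$$g=c+K_\epsilon,\qquad c=K_\epsilon(0)-2d,\qquad\alpha=0 .$$
Then $g(0)/2=c+d$. As $\epsilon\downarrow0$ we have $c\to+\infty$ and $G-c\mathbf 1\mathbf 1^T\to G'$. Since $\mathbf 1$ is an eigenvector, $G$ is positive definite for small $\epsilon$.

The constant $c$ cancels from $U-T$. Moreover $K_\epsilon$ is uniformly bounded below, converges uniformly away from $y=0$, and tends to $+\infty$ as $(y,\epsilon)\to(0,0)$. Hence $U>T$ for small $\epsilon$, which proves the claim.

For a double 3-star, $\alpha$ is also at our disposal. We may use it to replace the entries $K(\pi/3)$ of $G'$ by any number $d'$.

**Three species, $\theta_0>\pi/3n$.** This case includes squares, as $n=1$ and $\theta_0=\pi/2$. Take $K=\csc^2\theta$ and put $\psi=n\theta_0\in(\pi/3,\pi/2]$. The matrix $G'$ consists of four circulant blocks. Its eigenvalues are $d+B_l\pm|C_l|$ for $0\le l<n$, where
$$B_l=\sum_{j=1}^{n-1}e^{-2\pi ijl/n}\csc^2\frac{j\pi}n,\qquad C_l=\sum_{j=0}^{n-1}e^{-2\pi ijl/n}\csc^2\Big(\theta_0+\frac{j\pi}n\Big).$$
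The discrete Parseval identity gives
$$B_0-B_l=2\sum_{j=1}^{n-1}\frac{\sin^2(\pi jl/n)}{\sin^2(\pi j/n)}=2l(n-l).$$
The expansion $\csc^2\theta=-4\sum_{k\ge1}ke^{2ik\theta}$ for ${\rm Im}\,\theta>0$, followed by analytic continuation, gives
$$C_l=-4ne^{2il\theta_0}\,\frac{l+(n-l)e^{2i\psi}}{(1-e^{2i\psi})^2}.$$
In particular $\Sigma_nK=n^2\csc^2n\theta$. Using $\sqrt{1-t}\le1-t/2$, we find
$$|C_l|=n^2\csc^2\psi\,\sqrt{1-\frac{4l(n-l)}{n^2}\sin^2\psi}\ \le\ n^2\csc^2\psi-2l(n-l).$$

So every eigenvalue is at least $\delta=d+B_0-n^2\csc^2\psi$, and $T'=2n^2\csc^2\psi+\delta$. Between consecutive poles, $U'$ is convex and symmetric about the midpoint. Therefore $\inf U'=2n^2\sec^2(\psi/2)$. This exceeds $2n^2\csc^2\psi$ precisely when $\psi>\pi/3$. Choosing $d$ so that $\delta$ is small and positive gives (14). The denominator of $g$ is $y+\epsilon$, so $N=3$.

**Four species, $n=1$ or $3$, and $\theta_0<\pi/3n$.** Differentiating $\Sigma_3\csc^2\theta=9\csc^23\theta$ twice yields
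$$\Sigma_3\csc^4\theta=81\csc^43\theta-48\csc^23\theta .$$
For $n=1$ or $3$ we can therefore choose $K=\csc^4\theta+b\csc^2\theta+b'$ so that
$$\Sigma_nK=n^4\left(\csc^2n\theta-\csc^2n\theta_0\right)^2 .$$
Modulo $\pi/n$, the zeros of $\Sigma_nK(\theta)$ are $\pm\theta_0$, and those of $\Sigma_nK(\theta-\theta_0)$ are $0$ and $2\theta_0$. These sets are disjoint, so $\inf U'>0$.

For $n=1$ we have $G'=dI$, and any small $d>0$ gives (14). For $n=3$ the eigenvalues of $G'$ are $T'=d+2d'$, twice, and $d-d'\pm|C_l|$ for $l=1,2$, where $C_l$ is formed from the present $K$. We take $d+2d'$ small and positive, and $d-d'$ large. The denominator of $g$ is $(y+\epsilon)^2$, so $N=4$.

**Five species, $n=2$ and $\theta_0<\pi/6$.** With $y_0=\sin^2\theta_0$, take $d=3/2$ and
$$K=\frac1y-\Big(\frac1{y_0}-1\Big)\frac{\delta^2}{(y-y_0)^2+\delta^2}.$$
Then $K(\theta_0)=1$. As $\delta\to0$, we have $K(\pi/2)\to1$ and $K(\pi/2-\theta_0)\to b=\sec^2\theta_0\in(1,4/3)$. By (11), the eigenvalues on $\mathbf 1^\perp$ tend to the positive numbers $3/2-b$, $3/2-b$ and $b-1/2$. Also $T'\to7/2+b<5$.

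Uniformly in $\theta$ we have $K\ge1-o(1)$, so $\Sigma_2K\ge2-o(1)$. Outside any fixed neighborhood of $\pm\theta_0$ modulo $\pi/2$,
$$\Sigma_2K\ge4\csc^22\theta-o(1)\ge4-o(1).$$
If the neighborhood is small, it cannot contain both $\theta$ and $\theta-\theta_0$. Hence $U'\ge6-o(1)$, and (14) holds for small $\delta$. The denominator of $g$ is $(y+\epsilon)((y-y_0)^2+\delta^2)$, so $N=5$. ∎

The three-species construction makes $G$ positive definite for every $\theta_0$, and the Appendix needs no more than this in the smallest box. So every superlattice pattern can be stable *in its own cell* with three species. The thresholds in Table 1 come from competition with other orientations.

Table 1 is also unchanged if we require mass-action kinetics. Take the concentrations to be $1+u_i$, and replace $f_i$ by $1+u_i$ times a high-order Taylor polynomial of $f_i/(1+u_i)$. This preserves all the Taylor coefficients used in the proof. The new $f_i$ is a polynomial divisible by the $i$th concentration, and such systems are of mass-action type [20].

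## 6 Application to a Three-Component Model

The simplest three-component system given by Section 4.2 is, after an inessential change in the dependence on $\mu$,
$$\begin{aligned}
u_t&=\nabla^2u+(5+\mu)u-4v+\Psi,\\
v_t&=2\nabla^2v+8u-(6-\mu)v+\Psi,\\
\zeta_t&=\nabla^2\zeta-\tau\zeta+w^2,
\end{aligned}\qquad w=2u-v,\quad \Psi=\beta w^3-w\zeta, \tag{15}$$
with $\tau>0$. It has $\gamma=\alpha=0$ and $R=-1/(s+\tau)$, so
$$g=\frac2\tau-6\beta+\frac{2+\tau}{y+\tau+\tau^2/4}.$$
Up to a positive factor, every function $c+1/(y+\epsilon)$ with $\epsilon>0$ occurs.

### 6.1 Squares and Super Squares

For $\tau=1$ and $\beta=1/2$ we have $g=12/(5+4y)-1$. For squares, $G$ has diagonal entries $7/10$ and off-diagonal entries $1/3$. Convexity in $y$ gives
$$U\ge2g(\pi/4)=\tfrac{10}7>\tfrac{31}{30}=T .$$
Thus squares bifurcate stably in (15) at these parameter values.

For $\tau=1/2$ and $\beta=1$ we have $g=40/(9+16y)-2$. Take $\kappa=2+i$, so that $\sin\theta_0=3/5$. Then
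$$(g_0,g_1,g_2,g_3)=\left(\tfrac{11}9,\ \tfrac{262}{369},\ \tfrac{38}{481},\ -\tfrac25\right).$$
All the eigenvalues (11) are positive, and $T<2$.

Here $\Sigma_2g=1360/(225+64\sin^22\theta)-4$, and the mean of $\sin^22\theta$ and $\sin^22(\theta-\theta_0)$ is at most $16/25$. Convexity gives $U>2.2$, so (7) holds. By the Appendix, adding $\lambda w^5$ to $\Psi$ yields stable super squares for large positive $\lambda$, and stable anti-squares for large negative $\lambda$.

By contrast, $\kappa=3+2i$ has $\theta_0\approx22.6^\circ$. Its super squares and anti-squares cannot bifurcate stably in any system with fewer than five diffusing species.

### 6.2 Quasipatterns

When $\gamma=\alpha=0$, the cubic truncation of (4) makes sense for any finite set of distinct directions. It is the gradient flow of the Landau potential
$$V=-\mu\sum_jX_j+\frac12\sum_{j,l}G_{jl}X_jX_l,\qquad X_j=|z_j|^2 .$$

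**Theorem 3.** *For every $M\ge1$ there are $\tau$ and $\beta$ in (15) with the following property. For $\mu>0$, the minimum of $V$ over all finite sets of directions and all amplitudes is attained by an $M$-star with equal moduli, and only by such stars.*

*Proof.* We adapt the linear programming method for energy minimization [21] to allow unequal weights and a variable number of points. The Fejér kernel
$$\Phi(y)=\frac{\sin^2M\theta}{\sin^2\theta}=M+2\sum_{k=1}^{M-1}(M-k)\cos2k\theta$$
is a polynomial in $y$. For $0<\epsilon<1$, write $g=c+1/(y+\epsilon)=F+W$, where
$$W=\frac{\Phi(y)}{\Phi(-\epsilon)}\Big(\frac1{y+\epsilon}-\frac12\Big),\qquad F=c+\frac1{\Phi(-\epsilon)}\Big(\frac{\Phi(-\epsilon)-\Phi(y)}{y+\epsilon}+\frac{\Phi(y)}2\Big).$$
Then $W\ge0$, and $W$ vanishes exactly at the nonzero multiples of $\pi/M$ modulo $\pi$. Choose $c=2W(0)-1/\epsilon$, so that $G_{jj}=g(0)/2=F(0)$. Since $\Phi(-\epsilon)\to\Phi(0)$, we have $c>0$ for small $\epsilon$.

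Write $\epsilon=\sinh^2t$. The divided difference in $F$ is a positive combination of the functions
$$\frac{\cosh2kt-\cos2k\theta}{\cosh2t-\cos2\theta}=e^{2(k-1)t}\Big|\sum_{j=0}^{k-1}e^{2j(i\theta-t)}\Big|^2,\qquad 1\le k<M,$$
whose Fourier coefficients are nonnegative. Hence $F=\sum_{|k|<M}\hat F_ke^{2ik\theta}$ with every $\hat F_k>0$. It follows that
$$\sum_{j,l}G_{jl}X_jX_l=\sum_{|k|<M}\hat F_k\Big|\sum_jX_je^{2ik\theta_j}\Big|^2+\sum_{j\ne l}W(\theta_j-\theta_l)X_jX_l\ \ge\ \hat F_0\Big(\sum_jX_j\Big)^2 .$$

Thus $V\ge-\mu^2/2\hat F_0$. Equality forces the occupied directions to lie in one $M$-star. It also forces the sums with $0<k<M$ to vanish, so all $M$ weights are equal. The weights $X_j=\mu/(M\hat F_0)$ attain the bound. ∎

Theorem 3 concerns the Landau potential only. It does not assert that exact quasiperiodic solutions of (15) exist.

## 7 Conclusions

Parameter collapse occurs for every number of components. At the hexagonal degeneracy, each diffusing species beyond the first two contributes one pole to the coupling function, and immobile species contribute none. With two species the coupling function is constant. With three it is monotone, which is enough for squares, for widely spaced rhombs and superlattices, and for stars of any order in the Landau potential. Closely spaced modes require four or five species. Since $\gamma=0$ is necessary for stability in every box, these counts apply to all nondegenerate Turing bifurcations.

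Our stability results hold box by box, on an amplitude range that may shrink as the box grows. Stability on the whole plane at fixed amplitude would also require an analysis of sideband modes, which we have not carried out. The instabilities behind the lower bounds have periodic eigenfunctions, so they are present on the plane as well.

## Appendix: Proof of Lemma 2

### A.1 Resonances

A *resonance* is a vector $\nu\in\mathbb Z^M$ with $\sum_j\nu_j\mathbf k_j=0$. Its *length* is $|\nu|=\sum_j|\nu_j|$. Stripes, squares and rhombs have no nonzero resonances. Hexagons have the multiples of the triad $(1,1,1)$, and hexagonal superlattices have two such triads. Call a resonance *long* if it is not a combination of triads. For a superlattice, let $L$ be the least length of a long resonance.

Split the space $\mathbb R^M$ of phases orthogonally into the translation directions, the span of the triads, and a remainder $Y$. The space $Y$ has dimension two for superlattices and is zero otherwise. We need three facts about superlattices:

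1. $L\ge6$.
2. The projections of the long resonances of length $L$ span $Y$.
3. $\cos(\nu\cdot\phi^*)$ has the same nonzero value for all of these resonances.

**Square case.** Since $\kappa$ and $\bar\kappa$ are coprime, the resonances are given by
$$\nu_1+i\nu_2=t\bar\kappa,\qquad \nu_3+i\nu_4=it\kappa,\qquad t\in\mathbb Z[i].$$
For a unit $t$, the length is $2(|{\rm Re}\,\kappa|+|{\rm Im}\,\kappa|)$, which is at least $6$ and less than $2\sqrt2|\kappa|$. For any other $t\ne0$ it is at least $2\sqrt2|\kappa|$. So the shortest resonances correspond to the units. For these, $\nu_3+\nu_4$ is odd, because $1+i$ does not divide $\kappa$. The cosine is $1$ for super squares and $-1$ for anti-squares.

**Hexagonal case.** The resonances satisfy
$$\nu_1+\nu_2\omega+\nu_3\omega^2=t\bar\kappa,\qquad \nu_4+\nu_5\omega+\nu_6\omega^2=t\kappa,\qquad t\in\mathbb Z[\omega],$$
and they are long when $t\neq0$. The least number of units with sum $\xi\in\mathbb Z[\omega]$ lies between $|\xi|$ and $2|\xi|/\sqrt3$. A unit $t$ therefore admits length at most $4|\kappa|/\sqrt3$, while any other $t\ne0$ needs at least $2\sqrt3|\kappa|$. So the shortest long resonances have unit $t$, and $L\ge2|\kappa|\ge2\sqrt7>5$.

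Modulo $1-\omega$ we have $\sum_j\nu_j\equiv t(\kappa+\bar\kappa)\equiv2t\kappa\not\equiv0$. Thus $3$ does not divide $\sum_j\nu_j$. The cosine is $1$ for super hexagons and $-1/2$ for super triangles.

In both cases the projection of $\nu$ onto $Y$ is the image of $t$ under a real-linear isomorphism. All units occur, by rotational symmetry, so these projections span $Y$.

### A.2 The Smallest Box

Put $\mu=Tx^2$ and $z_j=xe^{\rho_j+i\phi_j}$. The reduced equations become
$$\dot\rho_j+i\dot\phi_j=x^2\Big(T-\sum_lG_{jl}e^{2\rho_l}\Big)+O(x^3). \tag{16}$$
All remainder estimates here also hold for derivatives in $\rho$ and $\phi$.

By translation symmetry, each Taylor term depends on the phases through $e^{i\nu\cdot\phi}$ for some resonance $\nu$. Such a term is $O(x^{|\nu|-2})$. Its coefficient is real, by the symmetry $\mathbf r\to-\mathbf r$. Derivatives along $Y$ are therefore $O(x^{L-2})$.

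The terms of order $x^3$ have odd $|\nu|\le5$, so they involve single triads. Let $\psi$ be the vector whose entries are the sums of the phases over each triad. Then
$$\dot\psi=-x^3\,\Gamma(\rho)\sin\psi+O(x^4) \tag{17}$$
for a real matrix $\Gamma$, with the sine taken componentwise.

Now add $\mathbf e\,(\lambda_1w^4+\lambda_2w^{L-1})$ to $f$, where $w=\ell u$. The first term is used only if there are triads, and the second only for superlattices. In general, a term $\lambda w^{k-1}\mathbf e$ leaves the reduced equations unchanged below degree $k-1$. In that degree it adds $(\lambda/k)\,\partial\langle w^k\rangle/\partial\bar z_j$ to $\dot z_j$, where the brackets denote the spatial mean. At $\rho=0$, its leading contribution to $\dot\phi$ is
$$\frac{\lambda}{2k}x^{k-2}\nabla H_k,\qquad H_k(\phi)=\Big\langle\Big(\sum_j2\cos(\mathbf k_j\cdot\mathbf r+\phi_j)\Big)^k\Big\rangle=\sum_\nu c_\nu\cos(\nu\cdot\phi). \tag{18}$$
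The last sum runs over the resonances with $|\nu|\le k$ and $|\nu|\equiv k \pmod 2$, and every $c_\nu$ is positive.

Taking $k=5$, we see that $\lambda_1$ adds a positive multiple of $\lambda_1I$ to $\Gamma(0)$. Fix $\lambda_1$ so large that the eigenvalues of $\Gamma(0)$ have positive real parts and its row sums are positive. Since $L\ge6$, this matrix does not depend on $\lambda_2$.

**Existence.** Each planform other than super triangles spans a one-dimensional fixed-point subspace [2]. On that subspace, (16) divided by $x^2$ has a simple zero at $\rho=0$ when $x=0$.

For super triangles we use the subspace $z_1=\dots=z_6$. It is fixed by the rotation through $2\pi/3$ and the reflection $\mathbf k\to-\bar{\mathbf k}$. Divide the real part of (16) by $x^2$ and (17) by $x^3$. At $x=0$ the resulting equations have a nondegenerate zero at $\rho=0$, $\phi_j=2\pi/3$.

In every case the implicit function theorem gives a branch with $\rho=O(x)$ and $\phi=\phi^*+O(x)$.

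**Eigenvalues.** Discard the translation directions, on which the equations do not depend. In the variables $(\rho,\psi,Y)$, the Jacobian has the form
$$J=\left[\begin{pmatrix}-2G&*&*\\0&-\Gamma(0)&*\\0&0&J_Y\end{pmatrix}+O(x)\right]{\rm diag}\left(x^2I,\ x^3I,\ x^{L-2}I\right), \tag{19}$$
with absent blocks omitted. The zeros in the first column follow from (16). The remaining zero holds because $J$ commutes with the rotation through $2\pi/3$, which fixes the triad directions and fixes no nonzero vector of $Y$.

By (18), $J_Y$ is a fixed matrix plus $\lambda_2/2L$ times the Hessian of $H_L$ on $Y$. That Hessian is the quadratic form
$$\chi\mapsto-\sum_{\nu\ {\rm long},\ |\nu|=L}c_\nu\cos(\nu\cdot\phi^*)\,(\nu\cdot\chi)^2 ,$$
which is definite by A.1. So for $\lambda_2$ large and of the same sign as $\cos(\nu\cdot\phi^*)$, the spectrum of $J_Y$ lies in the open left half-plane. All three diagonal blocks in (19) are now stable.

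Call these blocks $J_i$, and the corresponding powers of $x$ in (19) $n_1<n_2<n_3$. In $\det(J-x^{n_i}\Lambda I)$, divide the $j$th block of columns by $x^{\min(n_i,n_j)}$. As $x\to0$ the result converges, locally uniformly in $\Lambda$, to
$$\det(J_i-\Lambda I)\,\prod_{j<i}\det J_j\,\prod_{j>i}\det(-\Lambda I).$$
By Hurwitz's theorem, $J$ has an eigenvalue $x^{n_i}(\Lambda+o(1))$ for each eigenvalue $\Lambda$ of $J_i$, counted with multiplicity. These exhaust its spectrum, so the branch is stable in the smallest box.

### A.3 Larger Boxes

In a larger box, the functions with the original periods form an invariant subspace of the linearization. This subspace accounts for the $2M$ eigenvalues already considered, including those due to translations.

As in the proof of Lemma 1, the remaining eigenvalues on the center manifold are $x^2(T-U(\theta))+o(x^2)$, where $\theta$ runs over the additional critical directions. The coefficient $b_2$ does not alter this formula, because either $\alpha=0$ or no additional direction differs by $\pm\pi/3$ from a direction of the planform. By (7), these eigenvalues have negative real parts for small $x$. ∎
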